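\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\diam}{\operatorname{diam}}

\title{Normal box products of metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that a metrizable space whose countable box power is normal
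is $\sigma$-locally compact, and hence $\sigma$-compact if it is separable.
Under either $\mathfrak b=\mathfrak d$ or $\mathfrak d=\mathfrak c$ we
determine all normal box products of separable metrizable spaces, and show
that they are paracompact.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{box product} $\square_{n\in\w}X_n$ of topological spaces $X_n$ is
their Cartesian product with the topology generated by all sets
$\prod_{n\in\w}U_n$, where $U_n$ is open in $X_n$. If all factors are equal
to $X$, we write $\square^\w X$ and speak of the \emph{box power} of $X$.
The study of normality and paracompactness of box products of separable
metrizable spaces goes back to a question of A.~H.~Stone recorded in
\cite{Kni64}. Rudin \cite{Rud72} proved under CH that countable box products
of compact metrizable spaces are paracompact. It is enough to assume
$\mathfrak b=\mathfrak d$ \cite{vD80} or $\mathfrak d=\mathfrak c$
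\cite{Roi79}. Some restriction on the factors is needed: van Douwen
\cite{vD75} showed in ZFC that the product of the irrationals with
$\square^\w(\w+1)$ is not normal.

This paper is about the problem of finding the exact restriction, and in
particular of deciding which separable metrizable spaces can have a normal box
power. Local compactness is not the answer, because by a theorem of Lawrence
\cite{Law88} the space $\square^\w\mathbb Q$ is paracompact under each of the
two equalities above. Wingers \cite{Win94} obtained consistent results of this
kind for zero-dimensional $\sigma$-compact factors. On the other hand, van
Douwen's argument applies only to factors without the Menger property. Here
$X$ is \emph{Menger} if from any open covers $\U_n$, $n\in\w$, of $X$ one can
select finite subfamilies which together cover $X$. The role of this property
in box products was studied, under the name of Hurewicz, in \cite{Win95}.
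There are ZFC examples of non-$\sigma$-compact sets of reals all of whose
finite powers are Menger, and even have the stronger property now named after
Hurewicz \cite{BarTsa06}. As far as we know, it has remained open whether a
non-$\sigma$-compact separable metrizable space can have a normal box power.
Our main result says that it cannot. A metrizable space is
\emph{$\sigma$-locally compact} if it has a $\sigma$-locally finite cover by
compact sets or, equivalently, is a countable union of closed locally compact
subspaces.

\begin{theorem}\label{main}
Let $X$ be a metrizable space. If $\square^\w X$ is normal or countably
paracompact, then $X$ is $\sigma$-locally compact. In particular, a separable
metrizable space with a normal box power is $\sigma$-compact.
\end{theorem}

The opposite answer had been expected. Williams \cite{Wil} announced that
under $\mathfrak d=\mathfrak c$ Lawrence's theorem extends to all metrizable
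spaces whose finite powers are Hurewicz. By Theorem~\ref{main} and
\cite{BarTsa06} this extension fails in every model of ZFC, for either meaning
of ``Hurewicz''.

The proof shows more: $X\times\square^\w\mathbb Q$ is not normal whenever $X$
is separable, metrizable and not $\sigma$-compact. Michael's construction
\cite{Mic63} gives for each such $X$ a paracompact space, built from $X$,
whose product with $X$ is not normal. The point here is that one box product
of countable spaces works for all $X$. This obstruction and van Douwen's
turn out to be the only ones which ZFC provides.

\begin{theorem}\label{class}
Let $X_n$, $n\in\w$, be nonempty separable metrizable spaces. If
$\square_{n\in\w}X_n$ is normal or countably paracompact, then at least one of
the following holds:
\begin{itemize}
\item[(a)] all but finitely many $X_n$ are discrete;
\item[(b)] all but finitely many $X_n$ are locally compact, and
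$\prod_{n<k}X_n$ is Menger for every $k\in\w$;
\item[(c)] all $X_n$ are $\sigma$-compact.
\end{itemize}
If $\mathfrak b=\mathfrak d$ or $\mathfrak d=\mathfrak c$, then each of
\textup{(a)}, \textup{(b)}, \textup{(c)} implies that $\square_{n\in\w}X_n$ is
paracompact.
\end{theorem}

One of the two equalities holds whenever $\mathfrak c\leq\w_2$. By
\cite{Law96}, a normal box product of nonempty metrizable spaces has only
countably many non-discrete factors. Discrete factors merely produce a
topological sum. Thus under either equality Theorem~\ref{class} decides
normality and paracompactness for the box product of an arbitrary family of
separable metrizable spaces. Whether (b) can be tested on the factors one at a
time depends on the model.

\begin{corollary}\label{miller}
The following statement is true in the Miller model and false under CH: if
the $X_n$ are Menger separable metrizable spaces and all but finitely many of
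them are locally compact, then $\square_{n\in\w}X_n$ is normal.
\end{corollary}

The new ingredients are Lemma~\ref{coding} and Proposition~\ref{key}. They
allow us to code the plays of the Menger game on $X$ by points of a box
product, so that a separation of certain closed sets becomes a winning
strategy for the player who selects finite subfamilies. Telg\'arsky
\cite{Tel84} proved that a metrizable space admitting such a strategy is
$\sigma$-compact, and we extract compact sets from the strategy as in
Scheepers' proof \cite{Sch95} of that theorem. We claim no novelty for the two
facts behind item (b), Lemmas~\ref{menger_nec} and~\ref{menger_suf}, which
belong to the circle of ideas of \cite{vD75,Win95}. The sufficiency of (c)
extends the results of \cite{Law88,Win94} on metrizable factors. Versions of
it without zero-dimensionality were announced in \cite{Wil}. We know of no
published proof, and give a short one.

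We have not been able to prove a converse of Theorem~\ref{main} for
non-separable spaces.

\begin{question}
Does $\mathfrak b=\mathfrak d$ imply that the box power of every
$\sigma$-locally compact metrizable space is paracompact?
\end{question}

Our topological terminology follows \cite{Eng89}. As usual, $\mathfrak b$ and
$\mathfrak d$ are the least sizes of an unbounded and of a dominating subset
of $\la\w^\w,\leq^*\ra$, see \cite{Bla10}. No forcing arguments are used.

\section{Proofs}

All metrics are denoted by $d$. We often use that normality and countable
paracompactness pass to closed subspaces, and that a product of closed sets is
closed in a box product.

\begin{definition}
A \emph{fan} is a space $F=\{v\}\cup\bigcup_{k\in\w}D_k$, where the $D_k$ are
pairwise disjoint infinite sets of isolated points not containing $v$,
$|D_0|\leq|D_1|\leq\cdots$, and the sets $\{v\}\cup\bigcup_{k\geq j}D_k$,
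$j\in\w$, form a base at $v$. The \emph{width} of $F$ is $\sup_k|D_k|$.
\end{definition}

All fans of width $\w$ are homeomorphic. We begin with some standard facts.

\begin{lemma}\label{basics}
\begin{enumerate}
\item A metrizable space which is not locally compact contains a closed fan of
width $\w$.
\item A metrizable space which is not $\sigma$-locally compact contains a
closed subspace $Y$ and a closed fan of some width $\kappa$ such that $Y$ is
not $\sigma$-locally compact and $|Y|\leq\kappa^\w$.
\item Let $\la A_n:n\leq\w\ra$ be a discrete family of closed subsets of a
space $Z$ which is normal or countably paracompact. Then there are open sets
$O_n\supset A_n$, $n<\w$, such that every point of $A_\w$ has a neighbourhood
meeting $O_n$ for only finitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa_0\leq\kappa_1\leq\cdots$ be infinite cardinals, and suppose that
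each closed ball around a point $v$ contains closed discrete sets of all the
sizes $\kappa_k$. Choose recursively a closed discrete set $D_k\not\ni v$ of
size $\kappa_k$ inside a ball around $v$ which has radius at most $2^{-k}$ and
misses $\bigcup_{j<k}D_j$. Then $\{v\}\cup\bigcup_kD_k$ is a closed fan.

1. Apply this with $\kappa_k=\w$ to a point without compact neighbourhoods.

2. Among the closed subspaces which are not $\sigma$-locally compact choose
$Y$ of the least weight $\kappa$. Then $|Y|\leq\kappa^\w$. Some $v\in Y$ has
no $\sigma$-locally compact closed neighbourhood in $Y$. Indeed, otherwise $Y$
would have, by paracompactness, a locally finite cover by closed
$\sigma$-locally compact sets, and would be $\sigma$-locally compact. Thus
each closed ball of $Y$ around $v$ is non-compact and has weight $\kappa$. If
$\kappa=\w$, use the first item. If $\kappa>\w$, take for each $j$ a maximal
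$2^{-j}$-separated subset of such a ball. These sets are closed and discrete,
and their union is dense in the ball, so their sizes have supremum $\kappa$.
Hence the construction above applies with $\kappa_k=\kappa$ if
$\mathrm{cf}(\kappa)>\w$, and with any sequence of infinite cardinals strictly
increasing to $\kappa$ otherwise.

3. If $Z$ is normal, let all $O_n$ be equal to an open neighbourhood of
$\bigcup_{n<\w}A_n$ whose closure misses $A_\w$. If $Z$ is countably
paracompact, take a locally finite open cover $\la H_j:j\in\w\ra$ with
$H_j\subset Z\setminus\bigcup_{j<n<\w}A_n$, and put $O_n=\bigcup_{j\geq n}H_j$.
\end{proof}

The next lemma produces a point which can be approached while an arbitrary
label from a large set is being recorded.

\begin{lemma}\label{coding}
Let $F$ be a fan of width $\kappa$. There are a closed subspace $P$ of
$\square^\w F$, a point $\infty\in P$, a set $\Lambda$ of size $\kappa^\w$,
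maps $\hgt:P\setminus\{\infty\}\to\w$ and
$\lambda:P\setminus\{\infty\}\to\Lambda$, and a partition of
$P\setminus\{\infty\}$ into sets called \emph{blocks}, such that:
\begin{itemize}
\item[(i)] all points of $P\setminus\{\infty\}$ are isolated;
\item[(ii)] $\{\infty\}\cup\{p:\hgt(p)\geq k\}$ is open in $P$ for every $k$;
\item[(iii)] on each block $\hgt$ is constant and $\lambda$ is a bijection
onto $\Lambda$;
\item[(iv)] every neighbourhood of $\infty$ contains a block.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\kappa_k=|D_k|$ and $\Lambda=\prod_{n\in\w}\kappa_n$. The $\kappa_n$ are
infinite and nondecreasing, so $|\Lambda|=\kappa^\w$. Fix injections
$e_k:\w^{<\w}\times\kappa_k\to D_k$. For a strictly increasing $f\in\w^\w$ and
$\ell\in\Lambda$ define $p_{f,\ell}\in\square^\w F$ by
$$p_{f,\ell}(n)=e_{f(n)}\big(f\uhr(n+2),\,\ell(n)\big)\in D_{f(n)}.$$
This makes sense because $\ell(n)<\kappa_n\leq\kappa_{f(n)}$. The point
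$p_{f,\ell}$ determines both $f$ and $\ell$. Let $\infty$ be the constant
sequence with value $v$, and let $P$ consist of $\infty$ and all $p_{f,\ell}$.
Set $\hgt(p_{f,\ell})=f(0)$ and $\lambda(p_{f,\ell})=\ell$. The blocks are the
sets $\{p_{f,\ell}:\ell\in\Lambda\}$.

A sequence of isolated points is isolated in the box topology, which gives
(i). Items (ii) and (iii) are clear. A neighbourhood of $\infty$ contains, for
some $g\in\w^\w$, all $p_{f,\ell}$ such that $f(n)\geq g(n)$ for every $n$.
This gives (iv).

To see that $P$ is closed, let $y\in\square^\w F\setminus P$. If $y$ does not
take the value $v$, then it is isolated. Otherwise, since $y\neq\infty$, there
are $n,n'$ with $|n-n'|=1$, $y(n)\neq v$ and $y(n')=v$. The value
$p_{f,\ell}(n)$ determines $f(n')$. Hence there is $k$ such that
$p(n')\in D_k$ for all $p\in P$ with $p(n)=y(n)$. The set
$\{y':y'(n)=y(n),\ y'(n')\notin D_k\}$ is then a neighbourhood of $y$ disjoint
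from $P$.
\end{proof}

\begin{proposition}\label{key}
Let $F$ be a fan of width $\kappa$ and $X$ a metrizable space with
$|X|\leq\kappa^\w$. If $X\times\square^\w F$ is normal or countably
paracompact, then $X$ is $\sigma$-locally compact.
\end{proposition}

\begin{proof}
We may assume that $X$ is not compact. We use the notation of
Lemma~\ref{coding}. Since $\square^\w(\square^\w F)$ is homeomorphic to
$\square^\w F$, the space $Z=X\times\square^\w P$ is normal or countably
paracompact.

\smallskip\noindent\emph{Step 1: the covers.}
Let $\la x_j:j\in\w\ra$ be a sequence in $X$ without cluster points. The
closed balls $C_j=\{x:d(x,x_j)\leq2^{-j}\}$ form a locally finite sequence.
Therefore the sets $U_k=X\setminus\bigcup_{j\geq k}C_j$ form an increasing
open cover of $X$, and $x_k\notin\overline{U_k}$ for all $k$. There are at
most $|X|^\w\leq|\Lambda|$ such sequences, so we can list the resulting
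covers, possibly with repetitions, as $\la U^\ell_k:k\in\w\ra$,
$\ell\in\Lambda$. Then
\begin{equation}\label{compact}
\bigcap_{\ell\in\Lambda}\overline{U^\ell_{m(\ell)}}
\quad\text{is compact for every } m:\Lambda\to\w,
\end{equation}
because this closed set contains no sequence without cluster points.

\smallskip\noindent\emph{Step 2: a discrete family.}
Fix a block $E$. By (i)--(iii) it is closed in $P$. A \emph{play} is a
nonempty finite or infinite sequence $s$ of points of $P\setminus\{\infty\}$
with $s(0)\in E$. For a play $s$ consider the closed set
$$X_s=X\setminus\bigcup\big\{U^{\lambda(s(i))}_{\hgt(s(i+1))}:i+1<|s|\big\}.$$
Thus each term of $s$ names a cover, and the next term selects a member of it.
For a finite play $s$ let $s^*\in\square^\w P$ be $s$ followed by the constant
sequence $\infty$. For $n<\w$ put
\begin{align*}
A_n&=\bigcup\{X_s\times\{s^*\}:s\text{ is a play of length }n+1\},\\
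A_\w&=\bigcup\{X_z\times\{z\}:z\text{ is an infinite play}\}.
\end{align*}
We claim that $\la A_n:n\leq\w\ra$ is a discrete family of closed subsets of
$Z$. It suffices to find for each $\la a,z\ra\in Z$ an open neighbourhood
which meets at most one of these sets, and meets it in a relatively closed
set.

If $z(0)\notin E$, then $\{\la a',z'\ra:z'(0)\notin E\}$ meets none of them.
If $z$ is an infinite play, then $z$ is isolated, and $X\times\{z\}$ is as
required. In the remaining case there is $n$ such that $s=z\uhr(n+1)$ is a
play and $z(n+1)=\infty$. Choose $k$ with $a\in U^{\lambda(s(n))}_k$. Let $G$
consist of all $\la a',z'\ra$ such that $a'\in U^{\lambda(s(n))}_k$, $z'$
extends $s$, and either $z'(n+1)=\infty$ or $\hgt(z'(n+1))\geq k$. By (i) and
(ii), $G$ is an open neighbourhood of $\la a,z\ra$. It misses $A_j$ for $j<n$
because $s$ does not take the value $\infty$. It misses $A_j$ for $n<j\leq\w$
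because our covers are increasing. Finally,
$G\cap A_n=G\cap(X_s\times\{s^*\})$. This proves the claim.

Let $O_n\supset A_n$, $n<\w$, be given by Lemma~\ref{basics}(3). For every
play $s$ of length $n+1$ and every $a\in X_s$ fix neighbourhoods $N_j(a,s)$,
$j>n$, of $\infty$ in $P$ such that
\begin{equation}\label{boxes}
\{a\}\times\{s\}\times\prod_{j>n}N_j(a,s)\subset O_n.
\end{equation}

\smallskip\noindent\emph{Step 3: a tree of compact sets.}
Let $\B=\bigcup_{j\in\w}\B_j$ be a base of $X$ consisting of nonempty sets,
with each $\B_j$ locally finite. Pick $a_V\in V$ for every $V\in\B$. We
construct a tree $T$ of nonempty sequences $t=\la V_0,\ldots,V_n\ra$ of
members of $\B$ with $V_0\supset\cdots\supset V_n$ and $\diam V_i\leq2^{-i}$.
To each such $t$ we attach a sequence $s_t$ of length $n$ and a block $E_t$ so
that
\begin{equation}\label{inv}
\begin{gathered}
\text{for every }p\in E_t\text{ the sequence }s=s_t\cat p\text{ is a play,}\\
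\text{and }V_i\subset X_{s\uhr(i+1)}\text{ for all }i\leq n.
\end{gathered}
\end{equation}
Every $t=\la V_0\ra$ with $V_0\in\B$ and $\diam V_0\leq1$ belongs to $T$, with
$s_t=\emptyset$ and $E_t=E$.

Suppose that $t=\la V_0,\ldots,V_n\ra\in T$. For $p\in E_t$ and $s=s_t\cat p$
use (\ref{inv}) and (iv) to choose a block
\begin{equation}\label{next}
E_{t,p}\subset\bigcap_{i\leq n}N_{n+1}\big(a_{V_i},s\uhr(i+1)\big).
\end{equation}
Put $U_{t,p}=U^{\lambda(p)}_k$, where $k$ is the value of $\hgt$ on $E_{t,p}$.
By (iii) and (\ref{compact}) the set
$$K_t=\overline{V_n}\cap\bigcap_{p\in E_t}\overline{U_{t,p}}$$
is compact. For $V\in\B$ we put $t\cat V$ into $T$ if $V\subset V_n$,
$\diam V\leq2^{-n-1}$, and $V\cap U_{t,p}=\emptyset$ for some $p\in E_t$. In
this case we fix one such $p$ and let $s_{t\cat V}=s_t\cat p$ and
$E_{t\cat V}=E_{t,p}$. Condition (\ref{inv}) is preserved, since for all
$p'\in E_{t,p}$ we have
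$X_{s_t\cat p\cat p'}=X_{s_t\cat p}\setminus U_{t,p}\supset V$.

The family $\{K_t:t\in T\}$ is $\sigma$-locally finite. Indeed, fix
$j_0,\ldots,j_n\in\w$ and consider only those $t=\la V_0,\ldots,V_n\ra$ with
$V_i\in\B_{j_i}$ for all $i$. An open set meeting $K_t$ meets every $V_i$. So
an open set which meets only finitely many members of each $\B_{j_i}$ meets
$K_t$ for only finitely many of these $t$.

\smallskip\noindent\emph{Step 4: the compact sets cover $X$.}
Suppose that $a\in X$ belongs to no $K_t$. If $t=\la V_0,\ldots,V_n\ra\in T$
and $a\in V_n$, then $a\notin\overline{U_{t,p}}$ for some $p\in E_t$, and
hence $t\cat V\in T$ for some $V\ni a$. Thus there are $V_n\ni a$, $n\in\w$,
such that $t_n=\la V_0,\ldots,V_n\ra\in T$ for all $n$. Let
$z=\bigcup_ns_{t_n}$. Then $z(n)\in E_{t_n}$ and $E_{t_{n+1}}=E_{t_n,z(n)}$
for all $n$. By (\ref{inv}), $z$ is an infinite play and $a\in X_z$, that is,
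$\la a,z\ra\in A_\w$. By (\ref{next}),
$$z(j)\in N_j\big(a_{V_i},z\uhr(i+1)\big)\quad\text{whenever } i<j.$$
So (\ref{boxes}) gives $\la a_{V_i},z\ra\in O_i$ for all $i$. These points
converge to $\la a,z\ra$, which contradicts the choice of the sets $O_i$.
\end{proof}

If the fan is replaced by a convergent sequence, then no labels are available,
and the covers have to be fixed in advance. What remains is a form of van
Douwen's argument \cite{vD75}.

\begin{lemma}\label{menger_nec}
If $X$ is separable metrizable and $X\times\square^\w(\w+1)$ is normal or
countably paracompact, then $X$ is Menger.
\end{lemma}

\begin{proof}
Otherwise there are increasing open covers $\la U^i_k:k\in\w\ra$, $i\in\w$, of
$X$ such that $X_s=X\setminus\bigcup_{i<|s|}U^i_{s(i)}$ is nonempty for all
$s\in\w^{\leq\w}$. For finite $s$ let $s^*$ be $s$ followed by the constant
sequence $\w$. Put $A_n=\bigcup_{s\in\w^n}X_s\times\{s^*\}$ for $n<\w$, and
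$A_\w=\bigcup_{z\in\w^\w}X_z\times\{z\}$. These sets are closed and form a
discrete family, as in Step~2 above. Namely, every $z\in\w^\w$ is isolated.
If $n$ is least with $z(n)=\w$ and $a\in U^n_k$, then
$U^n_k\times\{z':z'\uhr n=z\uhr n,\ z'(n)\geq k\}$ is a neighbourhood of
$\la a,z\ra$ which can meet only $A_n$, and meets it in a relatively closed
set. Let $O_n\supset A_n$ be given by Lemma~\ref{basics}(3).

Let $\{V_j:j\in\w\}$ be a base of $X$. For $s\in\w^n$ and each $j\leq n$ with
$V_j\cap X_s\neq\emptyset$ pick $a_{s,j}\in V_j\cap X_s$. There is
$g_s\in\w^\w$ such that $\la a_{s,j},z\ra\in O_n$ for all these $j$, provided
that $z$ extends $s$ and $z(i)\geq g_s(i)$ for all $i\geq n$. Define
$z\in\w^\w$ recursively by $z(i)=\max_{n\leq i}g_{z\uhr n}(i)$, and take
$a\in X_z$. If $a\in V_j$, then $V_j\times\{z\}$ meets $O_n$ for all
$n\geq j$. This is impossible because $\la a,z\ra\in A_\w$.
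\end{proof}

We turn to the positive results. Recall Michael's theorem that a regular space
is paracompact if each of its open covers has a $\sigma$-locally finite open
refinement \cite[Theorem~5.1.11]{Eng89}. Box products of regular spaces are
regular.

Until the end of the proof of Proposition~\ref{sigma} we fix nonempty
$\sigma$-compact metric spaces $X_n$ and an open cover $\W$ of
$Y=\square_{n\in\w}X_n$. Write $X_n$ as an increasing union of nonempty
compact sets $K_{n,m}$, $m\in\w$.

\begin{definition}
A \emph{gauge} centered at $x\in Y$ is a triple $q=\la x,f,\varepsilon\ra$,
where $f\in\w^\w$ is strictly increasing, $f(0)\geq1$, and
$\varepsilon=\la\varepsilon_k:k\in\w\ra$ is a sequence of positive reals. For
$y\in Y$ and $k\in\w$ we put
$$a^q_k(y)=\max_{n<k}\frac{d(y(n),K_{n,f(k-1)})}{\varepsilon_k},\qquad
b^q_k(y)=\sup_{n\geq k}f(n)\,d(y(n),x(n)),$$
where $a^q_0=0$ and $b^q_k$ may be infinite. Further,
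$$\rho^q(y)=\inf_{k\in\w}\max\{a^q_k(y),b^q_k(y)\},\qquad
b^q(y)=\limsup_{n\to\infty}f(n)\,d(y(n),x(n)).$$
The gauge $q$ is \emph{good} if $\{y:\rho^q(y)<1\}$ is covered by countably
many members of $\W$. A set $\G$ of gauges is \emph{tame} if for all $y\in Y$
and $\eta>0$ there is a neighbourhood $N$ of $y$ such that
$\min\{1,b^q(y)\}\leq b^q(y')+\eta$ for all $y'\in N$ and $q\in\G$.
\end{definition}

Note that the sequence $\la b^q_k(y):k\in\w\ra$ is nonincreasing with limit
$b^q(y)$, and that subsets of tame sets are tame.

\begin{lemma}\label{good}
For every $x\in Y$ there is $g\in\w^\w$ with the following property. If $f$ is
strictly increasing, $f(0)>g(0)$, and $f(n+1)\geq g(f(n))$ for all $n$, then
$\la x,f,\varepsilon\ra$ is a good gauge for some $\varepsilon$.
\end{lemma}

\begin{proof}
Given $k,m\in\w$, cover the compact set
$\prod_{n<k}K_{n,m}\times\{x\uhr[k,\w)\}$ by finitely many open boxes, each
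of which meets this set and lies in a member of $\W$. By compactness there are
$\delta_{k,m}>0$ and a function $\tau_{k,m}\in\w^\w$ with positive values such
that these boxes cover all $y$ satisfying
$$d(y(n),K_{n,m})<\delta_{k,m}\text{ for }n<k,\qquad
d(y(n),x(n))<1/\tau_{k,m}(n)\text{ for }n\geq k.$$
Put $g(j)=\max\{\tau_{k,m}(n):k,m,n\leq j+1\}$. Let $f$ be as in the
statement, and set $f(-1)=0$. For $n\geq k$ we have
$f(n)\geq g(f(n-1))\geq\tau_{k,f(k-1)}(n)$. Hence, for
$\varepsilon_k=\delta_{k,f(k-1)}$ and $q=\la x,f,\varepsilon\ra$, each of the
sets $\{y:\max\{a^q_k(y),b^q_k(y)\}<1\}$ is covered by finitely many members
of $\W$.
\end{proof}

The following lemma is the only place where the set-theoretic assumptions
enter. They are used in the same way as for compact factors in
\cite{vD80,Roi79}.

\begin{lemma}\label{list}
If $\mathfrak b=\mathfrak d$ or $\mathfrak d=\mathfrak c$, then there is a
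transfinite sequence $\la q_\alpha:\alpha<\gamma\ra$ of good gauges such that
every point of $Y$ is the center of some $q_\alpha$, and
$\{q_\beta:\beta\leq\alpha\}$ is tame for all $\alpha<\gamma$.
\end{lemma}

\begin{proof}
Assume that $\mathfrak d=\mathfrak c$. Choose one good gauge for each point of
$Y$ and list these gauges in order type $|Y|\leq\mathfrak c$. It is enough to
check that every set $\G$ of fewer than $\mathfrak d$ gauges is tame. Fix $y$
and $\eta$. For $q=\la x,f,\varepsilon\ra\in\G$ the set
$$S_q=\big\{n:f(n)\,d(y(n),x(n))>\min\{1,b^q(y)\}-\eta/2\big\}$$
is infinite. The functions $n\mapsto f(\min(S_q\setminus n))$, $q\in\G$, do
not form a dominating family. So some increasing $h\in\w^\w$ with positive
values exceeds each of them infinitely often. It follows that for each
$q=\la x,f,\varepsilon\ra\in\G$ there are infinitely many $n\in S_q$ with
$f(n)<h(n)$. Therefore the box around $y$ with radii $\eta/(2h(n))$ is as
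required.

Assume that $\mathfrak b=\mathfrak d$. Let $\{h_\xi:\xi<\mathfrak b\}$ be a
dominating family with $h_\xi(m)>m$ for all $\xi,m$. For $j\geq1$ define
$f_{\xi,j}(0)=j$ and $f_{\xi,j}(n+1)=h_\xi(f_{\xi,j}(n))$. Given $x\in Y$ and
$g$ as in Lemma~\ref{good}, take $\xi$ with $g\leq^*h_\xi$. For large $j$ the
function $f_{\xi,j}$ satisfies the hypotheses of that lemma. Choose in this
way a good gauge $\la x,f_{\xi,j},\varepsilon\ra$ for each $x$, and well-order
the chosen gauges so that $\xi$ is nondecreasing. The gauges up to any given
one involve fewer than $\mathfrak b$ functions $f_{\xi,j}$. These have a
common $\leq^*$-bound $h$ with positive values, and the box around $y$ with
radii $\eta/h(n)$ witnesses tameness.
\end{proof}

Tameness says nothing about any fixed finite set of coordinates. These are
taken care of by $\sigma$-compactness.

\begin{lemma}\label{cont}
If $\G$ is tame, then the function
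$r_\G(y)=\inf(\{1\}\cup\{\rho^q(y):q\in\G\})$ is continuous on $Y$.
\end{lemma}

\begin{proof}
The functions $a^q_k$ are continuous. If $y'$ lies in the box around $y$ with
radii $\delta/f(n)$, then $b^q_k(y')\leq b^q_k(y)+\delta$. Thus $r_\G$ is an
infimum of upper semicontinuous functions, and so is upper semicontinuous.

Now fix $y\in Y$ and $\eta>0$. Choose $c(n)\geq1$ so that $y(i)\in K_{i,c(n)}$
for all $i\leq n$. Take $N$ as in the definition of tameness, and shrink it so
that for all $y'\in N$ and $n,m\in\w$ we have
\begin{equation}\label{near}
d(y(n),y'(n))<\frac{\eta}{c(n)},\qquad
d(y(n),K_{n,m})\leq(1+\eta)\,d(y'(n),K_{n,m}).
\end{equation}
This is possible because for each $n$ the distance $d(y(n),K_{n,m})$ is
positive for only finitely many $m$. We show that
$r_\G(y)\leq r_\G(y')+\eta$ for all $y'\in N$. For this it is enough to take
$q=\la x,f,\varepsilon\ra\in\G$ and $k\in\w$ with
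$u=\max\{a^q_k(y'),b^q_k(y')\}<1$, and to prove that
$\min\{1,\rho^q(y)\}\leq u+\eta$.

Let $I=\{n\geq k:f(n)\geq c(n)\}$. By the choice of $c$ we have
$a^q_{n+1}(y)=0$ for all $n\in I$. By (\ref{near}) we have
$a^q_k(y)\leq u+\eta$, and also $f(n)\,d(y(n),x(n))\leq u+\eta$ for all
$n\geq k$ outside $I$. If $I$ is empty, then
$\rho^q(y)\leq\max\{a^q_k(y),b^q_k(y)\}\leq u+\eta$. If $I$ has a largest
element $n$, then $\rho^q(y)\leq b^q_{n+1}(y)\leq u+\eta$. Finally, if $I$ is
infinite, then $\rho^q(y)\leq\inf_{n\in I}b^q_{n+1}(y)=b^q(y)$, and therefore
$$\min\{1,\rho^q(y)\}\leq b^q(y')+\eta\leq b^q_k(y')+\eta\leq u+\eta.$$
This completes the proof.
\end{proof}

\begin{proposition}\label{sigma}
If $\mathfrak b=\mathfrak d$ or $\mathfrak d=\mathfrak c$, then the box
product of countably many $\sigma$-compact metrizable spaces is paracompact.
\end{proposition}

\begin{proof}
Let $\la q_\alpha:\alpha<\gamma\ra$ be given by Lemma~\ref{list}, and put
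$r_\alpha=r_{\{q_\beta:\beta<\alpha\}}$ for $\alpha\leq\gamma$. These
functions form a nonincreasing sequence with $r_0=1$, and
$r_\alpha=\inf_{\beta<\alpha}r_\beta$ for limit $\alpha$. Moreover
$r_\gamma=0$, because $\rho^q$ vanishes at the center of $q$. By
Lemma~\ref{cont} the functions $\varphi_\alpha=r_\alpha-r_{\alpha+1}\geq0$,
$\alpha<\gamma$, are continuous. Transfinite induction gives
$\sum_{\beta<\alpha}\varphi_\beta=1-r_\alpha$, and hence
$\sum_{\alpha<\gamma}\varphi_\alpha=1$.

The open sets $H_{\alpha,j}=\{y:\varphi_\alpha(y)>2^{-j}\}$ cover $Y$. For
fixed $j$ they form a locally finite family, since each point has a
neighbourhood on which a sum of finitely many $\varphi_\alpha$ exceeds
$1-2^{-j}$. We have $H_{\alpha,j}\subset\{y:\rho^{q_\alpha}(y)<1\}$, and the
latter set is covered by some $\{W_{\alpha,i}:i\in\w\}\subset\W$. Thus
$\{H_{\alpha,j}\cap W_{\alpha,i}:\alpha<\gamma,\ i,j\in\w\}$ is a
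$\sigma$-locally finite open refinement of $\W$.
\end{proof}

\begin{lemma}\label{menger_suf}
Let $X$ be a Menger metrizable space, and let $L_n$, $n\in\w$, be locally
compact metrizable spaces such that $L=\square_{n\in\w}L_n$ is paracompact.
Then $X\times L$ is paracompact.
\end{lemma}

\begin{proof}
Let $\W$ be an open cover of $X\times L$. Fix $x\in L$ and compact
neighbourhoods $C_n$ of $x(n)$. By compactness, for each $k$ there is an open
cover $\U_k$ of $X$ with the following property: for every $V\in\U_k$ there
are open sets $G^{k,V}_n\ni x(n)$, $n\geq k$, such that
\begin{equation}\label{tube}
V\times\prod_{n<k}C_n\times\prod_{n\geq k}G^{k,V}_n
\end{equation}
is covered by finitely many members of $\W$. Choose finite $\V_k\subset\U_k$
which together cover $X$. Let $G_n$ be the intersection of the interior of
$C_n$ with the finitely many sets $G^{k,V}_n$, where $k\leq n$ and $V\in\V_k$.
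Then $X\times\prod_nG_n$ is covered by the countably many sets (\ref{tube})
with $k\in\w$ and $V\in\V_k$.

Since $x$ was arbitrary and $L$ is paracompact, $L$ has a locally finite open
cover $\mathcal H$ such that for each $H\in\mathcal H$ the set $X\times H$ is
covered by some $\{W_{H,i}:i\in\w\}\subset\W$. The sets
$(X\times H)\cap W_{H,i}$ form a $\sigma$-locally finite open refinement of
$\W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $X$ is not $\sigma$-locally compact, and take a closed subspace
$Y$ and a closed fan $F$ as in Lemma~\ref{basics}(2). Then
$Y\times\square^\w F$ is a closed subspace of $\square^\w X$. By
Proposition~\ref{key} it is neither normal nor countably paracompact. The
second assertion follows because locally finite families of nonempty subsets
of a separable metrizable space are countable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
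Suppose that $Z=\square_{n\in\w}X_n$ is normal or countably paracompact and
that (a) fails. Then infinitely many factors contain a closed copy of $\w+1$.
For every $k$, therefore, $Z$ contains a closed copy of
$\prod_{n<k}X_n\times\square^\w(\w+1)$, and $\prod_{n<k}X_n$ is Menger by
Lemma~\ref{menger_nec}. If (b) fails as well, then infinitely many factors are
not locally compact. By Lemma~\ref{basics}(1), for every $k$ the space $Z$
contains a closed copy of $X_k\times\square^\w F$, where $F$ is the fan of
width $\w$. As $|X_k|\leq\mathfrak c$, Proposition~\ref{key} yields (c).

Now assume $\mathfrak b=\mathfrak d$ or $\mathfrak d=\mathfrak c$. In case (a)
the space $Z$ is metrizable. Case (c) is Proposition~\ref{sigma}. In case (b)
take $k$ such that $X_n$ is locally compact for all $n\geq k$. These factors
are $\sigma$-compact, so $\square_{n\geq k}X_n$ is paracompact by
Proposition~\ref{sigma}. Now apply Lemma~\ref{menger_suf} with
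$X=\prod_{n<k}X_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{miller}]
The Miller model satisfies $\mathfrak d=\mathfrak c$ \cite{Bla10}, and in this
model finite products of Menger metrizable spaces are Menger by
\cite[Theorem~1.1]{Zdo18}. So case (b) of Theorem~\ref{class} applies. Under
CH there are Menger sets of reals $X_0,X_1$ such that $X_0\times X_1$ is not
Menger \cite{JMSS96}. Then $X_0\times X_1\times\square^\w(\w+1)$ is not normal
by Lemma~\ref{menger_nec}.
\end{proof}

\end{document}
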